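\documentclass[prx,twocolumn,aps]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\usepackage{hyperref}
\newcommand{\Tr}{\operatorname{Tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Sharp speed limit for dynamically corrected single-qubit phase gates of arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cancelling noise to higher order makes a quantum gate longer, and the shortest duration compatible with a limited driving field has been known only at the lowest orders. In geometrical terms, this is the problem of finding the shortest noise-cancelling space curve of bounded curvature. Here, we solve it asymptotically for all curves that close smoothly, which are the curves that generate phase gates and the identity. We prove that any single-qubit gate that cancels quasistatic dephasing through order $n$, with Rabi frequency at most $\Omega_m$, takes a time of at least $[4n-O(n^{1/3})]/\Omega_m$. We then show that every phase gate can be implemented to order $n$ by a smooth pulse in time $[4+o(1)]n/\Omega_m$, compared with the $2\pi(n+1)/\Omega_m$ guaranteed by universally robust sequences. The curves that reach the limit consist of two congruent arcs of nearly constant curvature, and they cancel all $n$ orders exactly. Whether the same limit can be reached for other gates remains open.
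\end{abstract}

\maketitle

A quantum processor can run deep circuits only if its gates are both accurate and fast. In many platforms, a leading source of error is a drift of the qubit frequency that is unknown but effectively constant during one gate. The control field can itself undo such an error, as in the spin echo \cite{Hahn}, and dynamical decoupling \cite{ViolaLloyd} and dynamically corrected gates (DCGs) \cite{KV} do so systematically. Each additional order of cancellation takes time, however, because the available field is limited, and the qubit continues to relax in the meantime. It is therefore important to know how quickly a given order can be reached.

Several methods achieve arbitrary order. Controllability arguments show that suitable pulses exist \cite{LiKhaneja}, and concatenation constructs them at a cost that grows at least exponentially with the order \cite{KLV}. For errors in the pulse amplitude, composite sequences of linear length have been found \cite{LYC}. For frequency errors, the strongest all-order guarantee that we know of comes from the universally robust sequences \cite{Genov}, whose error scaling was recently proved \cite{DSL}. With square $\pi$ pulses applied back to back at Rabi frequency $\Omega_m$, they produce an identity operation that is robust to order $n$ in time $2\pi(n+1)/\Omega_m$.

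A geometrical view of the problem was given by Zeng, Yang, Dzurak and Barnes \cite{ZYDB}, who identified each pulse with a space curve whose length is the gate time and whose curvature is the Rabi frequency. They showed that first-order cancellation means that the curve is closed, and second-order cancellation that its planar projections also enclose no net area. This approach has since been extended and automated \cite{Review,BARQ}. Time-optimal pulses have been studied at low orders, both for plane curves \cite{ZengBarnes} and with the Pontryagin maximum principle \cite{VanDamme,Kukita}, and general speed limits are available at first order \cite{ZengDeng,Balada}. Cao \emph{et al.}\ \cite{Cao} computed minimal gate times numerically through fourth order. These works leave open how the minimal time grows with the order.

In this work, we determine this growth, including its constant, for phase gates and the identity. We first prove a speed limit that holds for every gate at every order. Our main result is that phase gates attain it asymptotically without exceeding the bound on the field at any instant. The pulses are pairs of chirps, in which the time spent at each frequency is chosen by solving a problem in potential theory. We show that a very small correction to such a chirp removes all errors through order $n$ exactly.

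We consider the Hamiltonian of Ref.~\cite{ZYDB},
\begin{equation}
\mathcal H(t)=\frac{\Omega(t)}{2}\big[\cos\Phi(t)\,\sigma_x+\sin\Phi(t)\,\sigma_y\big]+\lambda\sigma_z,
\label{eq:H}
\end{equation}
where $0\le\Omega(t)\le\Omega_m$ and $\lambda$ is the unknown constant noise. Let $U(t,\lambda)$ be the evolution operator. A pulse of duration $T>0$ implements $G\in\mathrm{SU}(2)$ to order $n\ge1$ if
\begin{equation}
U(T,\lambda)=G+O(\lambda^{n+1}).
\end{equation}
The associated curve, defined by $\dot{\mathbf r}\cdot\hat\sigma=U^\dagger(t,0)\sigma_zU(t,0)$, has length $T$, curvature $\Omega$ and torsion $\dot\Phi$. Its initial and final tangents agree precisely when $G$ is a phase gate $e^{-i\theta\sigma_z/2}$. Let $T_n(G)$ be the infimum of $T$ over all measurable pulses that implement $G$ to order $n$. We will prove that, for every $G$ and $n$,
\begin{equation}
\Omega_mT_n(G)\ge 4n-Cn^{1/3}
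\label{eq:lower}
\end{equation}
with an absolute constant $C$, and that
\begin{equation}
\lim_{n\to\infty}\frac{\Omega_m\,T_n(e^{-i\theta\sigma_z/2})}{n}=4 .
\label{eq:main}
\end{equation}
The limit is uniform in $\theta$. It is achieved by pulses whose two quadratures are smooth and vanish near $t=0$ and $t=T$. In what follows we choose units with $\Omega_m=2$, set $N=n+1$, and allow $\lambda=x+iy$ to be complex. The letter $C$ stands for constants that do not depend on $N$ or on the gate.

We begin with Eq.~\eqref{eq:lower}. The idea is that a zero of high order limits the growth of the error away from the real axis, whereas a bounded drive forces the error to grow. The first effect is described by
\begin{equation}
u(\lambda)=\Re\sqrt{1-\lambda^2}+\ln\left|\frac{\lambda}{1+\sqrt{1-\lambda^2}}\right|,
\end{equation}
with the principal square root. This is the exponent in Kapteyn's inequality for Bessel functions \cite{Watson}. It vanishes on the two rays $y=0$, $|x|\ge1$, and it is harmonic away from these rays and the origin. It equals $\ln|\lambda|+O(1)$ near the origin and $|y|+O(1/|\lambda|)$ at infinity. On the real axis, $w(x)=-u(x)$ is nonnegative and supported in $[-1,1]$, where $w'=-\sqrt{1-x^2}/x$. Consequently $\int w\,dx=\pi/2$.

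Put $\ell=T/2$ and $e_1=(1,0)^T$. Let $\psi^f$ and $\psi^b$ be the solutions of the Schr\"odinger equation with $\psi^f(0)=e_1$ and $\psi^b(T)=Ge_1$. Their mismatch at the midpoint, $d(\lambda)=\psi^f(\ell)-\psi^b(\ell)$, is entire, obeys $|d|\le2e^{\ell|y|}$, and has a zero of order at least $N$ at the origin. The function $\ln|d/2|-Nu(\ell\lambda/N)$ is thus subharmonic and bounded above in the plane cut along the rescaled rays, and it is nonpositive on the cuts. The maximum principle gives
\begin{equation}
|d(\lambda)|\le2\exp[Nu(\ell\lambda/N)].
\label{eq:dupper}
\end{equation}

Now take $\lambda=iy$ with $y>1$, and let $\kappa=\sqrt{y^2-1}$. Since $\Omega/2\le1$, the components of any solution satisfy $\frac{d}{dt}|\psi_1|\ge y|\psi_1|-|\psi_2|$ and $\frac{d}{dt}|\psi_2|\le|\psi_1|-y|\psi_2|$. It follows that $p=|\psi_1|-(y-\kappa)|\psi_2|$ obeys $\dot p\ge\kappa p$. At the midpoint, therefore, $p\ge e^{\kappa\ell}$ for $\psi^f$ and $p\le e^{-\kappa\ell}$ for $\psi^b$. As $0<y-\kappa<1$, we obtain
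\begin{equation}
|d(iy)|\ge\sqrt2\,\sinh(\kappa\ell).
\label{eq:dlower}
\end{equation}
There is nothing to prove if $\ell\ge N$. Otherwise we choose $\ell y=Y=N^{4/3}$, so that
\begin{equation}
\begin{split}
\kappa\ell&=Y-\ell^2/(2Y)+O(1),\\
Nu(iY/N)&=Y-N^2/(2Y)+O(1).
\end{split}
\end{equation}
Comparing Eqs.~\eqref{eq:dupper} and \eqref{eq:dlower} yields $N^2-\ell^2\le CN^{4/3}$. Because $\Omega_mT=4\ell$, this is Eq.~\eqref{eq:lower}.

We turn to the construction of pulses that reach this limit. As in composite phase gates \cite{Torosov} and adiabatic spin echoes \cite{Conolly}, we apply the same pulse twice. Let $V(\lambda)$ be its evolution operator, and let $Z\in\mathrm{SU}(2)$ be diagonal with $Z^{-2}=-G$. A constant shift of $\Phi$ turns $V$ into $Z^{-1}VZ$. By the Cayley--Hamilton theorem, the pulse followed by its shifted copy generates
\begin{equation}
Z^{-1}VZV=G-\Tr(ZV)\,GZV.
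\label{eq:double}
\end{equation}
It is therefore enough to arrange that the single real function $\Tr(ZV)$ is $O(\lambda^N)$, for an arbitrary diagonal $Z$, with a pulse of duration close to $N$. In particular, $V$ need not be a robust population inversion.

Fix a small $\epsilon>0$ and write $t=Ns$ with $0\le s\le S$. We start from a chirp with $\Omega=2A(s)$ and $\dot\Phi=2\nu(s)$. In the frame rotating with $\Phi$, the evolution obeys $i\partial_sU=NH_cU$, where
\begin{equation}
H_c(s,\lambda)=[\lambda-\nu(s)]\sigma_z+A(s)\sigma_x .
\end{equation}
The change of frame contributes a diagonal factor that is independent of $\lambda$, and we absorb it into $Z$. We take $\nu$ smooth with $\nu'>0$. In the main part of the pulse, $A=1$ and $\nu$ runs from $-L-6$ to $L+6$ according to $ds=\tilde\mu(\nu)d\nu$, where $L$ and the smooth positive density $\tilde\mu$ will be chosen below. On each side we add a ramp of length $2\epsilon$ in $s$, during which $|\nu|\ge L+6$ and $A\in[0,1]$ is switched off smoothly, so that $A=0$ near $s=0$ and $s=S$.

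We will work on four nested rectangles. For $i=0,1,2,3$, let $R_i$ be given by $|x|\le L_i$ and $|y|\le b_i$, where $L_i=L+1,L+2,L+4,L+5$ and $0<b=b_0<b_1<b_2<b_3<1$. On $R_3$, the quantity $(\lambda-\nu)^2+A^2$ avoids $(-\infty,0]$. Its principal square root $E(s,\lambda)$ is thus analytic and nonzero, and $\Im E$ has the sign of $y[x-\nu(s)]$. The size of everything below is set by the Lipschitz function
\begin{equation}
\gamma(\lambda)=\int_0^S|\Im E(s,\lambda)|\,ds,
\end{equation}
which is even in $y$. When $A=1$, the integrand is harmonic except for kinks along the real axis and along the line $x=\nu(s)$. Its normal derivative jumps across them by $2j(x-\nu)$ and $\rho(|y|)$, respectively, where
\begin{equation}
j(x)=\frac{|x|}{\sqrt{1+x^2}},\qquad\rho(y)=\frac{2y}{\sqrt{1-y^2}}.
\end{equation}
During the ramps only the first kink meets $R_3$, and the jump is at least $\sqrt2$. As distributions, we therefore have
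\begin{equation}
\Delta\gamma\ge\tilde\mu(x)\rho(|y|)+2\big[(\tilde\mu*j)(x)+2\epsilon\big]\delta(y),
\label{eq:lapgamma}
\end{equation}
where $*$ denotes convolution.

A function of size $e^{N\gamma}$ typically has zeros with density $N\Delta\gamma/2\pi$, and our aim is to gather $N$ of them at the origin. This suggests the following requirement, in the spirit of partial balayage \cite{GS}. We claim that the chirp can be chosen with $S\le1+6\epsilon$ in such a way that there is a subharmonic function $\varphi$ in $R_3$ with
\begin{equation}
\begin{aligned}
\varphi&\le\ln|\lambda|+C&&\text{near }\lambda=0,\\
\varphi&=\gamma&&\text{on }R_1\setminus R_0,\\
\varphi&\le\gamma-\Lambda&&\text{on }R_3.
\end{aligned}
\label{eq:weight}
\end{equation}
Here $\Lambda\ge0$ is a Lipschitz function that vanishes on $R_1$ and is positive on $\partial R_2$. This is the step that determines the constant in Eq.~\eqref{eq:main}.

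To prove the claim, let a hat denote the Fourier transform in $x$, and for $0\le y<b$ define
\begin{equation}
\begin{split}
h_y(k)&=\int_y^b\rho(r)\frac{\sinh k(r-y)}{k}\,dr,\\
\hat\mu(k)&=\frac{\hat w(k)}{h_0(k)},\qquad\hat g(k,y)=\hat w(k)\frac{h_y(k)}{h_0(k)}.
\end{split}
\label{eq:design}
\end{equation}
We set $g=0$ for $y\ge b$ and extend $g$ evenly in $y$. The function $\mu$ is smooth because $h_0$ grows exponentially. Its total weight is
\begin{equation}
m=\int\mu\,dx=\frac{\pi/2}{\int_0^br\rho(r)\,dr},
\end{equation}
which decreases to $1$ as $b\to1$. We fix $b$ so that $m\le1+\epsilon$ and $(2m/\pi)\arccos b\le\epsilon$.

We first show that $\mu$ and $g$ are nonnegative. Write
\begin{equation}
P_y(z)+iQ_y(z)=\int_y^b\rho(r)e^{iz(r-y)}dr
\end{equation}
for the cosine and sine transforms. A theorem of P\'olya \cite{Polya} states that, for a function that is continuous, strictly increasing and positive inside a bounded interval $[0,a]$, these two transforms have only real and simple zeros, which interlace. The product $P_y\,\partial_zQ_y$ is positive at $z=0$, and hence at every zero of $Q_y$. Since $\partial_yQ_y=-zP_y$, a positive zero moves with velocity $dz/dy=zP_y/\partial_zQ_y>0$. Following the zeros back to $y=0$, where they remain distinct and positive, we find that the $i$th positive zero satisfies $z_i(y)\ge z_i(0)$. Hadamard's factorization theorem, applied to the even function $h_y(k)=Q_y(ik)/ik$, gives
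\begin{equation}
h_y(k)=h_y(0)\prod_{i\ge1}\big[1+k^2/z_i(y)^2\big].
\end{equation}
Each factor $[1+k^2/z_i(0)^2]^{-1}$ is the characteristic function of a Laplace distribution. Moreover,
\begin{equation}
\frac{1+k^2/z_i(y)^2}{1+k^2/z_i(0)^2}=a_i+\frac{1-a_i}{1+k^2/z_i(0)^2}
\end{equation}
with $a_i=z_i(0)^2/z_i(y)^2\le1$, so this ratio is a characteristic function as well. By L\'evy's continuity theorem, $1/h_0$ and $h_y/h_0$ are Fourier transforms of finite positive measures. Convolving these with $w\ge0$ shows that $\mu\ge0$ and $g\ge0$.

Next we compute the Laplacian of $g$. Because $(\partial_y^2-k^2)h_y=\rho(y)$, we have $\Delta g=\mu(x)\rho(|y|)$ for $0<|y|<b$. There is no singular term at $|y|=b$, where $h_y$ and $\partial_yh_y$ vanish. On the real axis there is a term $2\partial_yg(x,0^+)\delta(y)$, and
\begin{equation}
\partial_y\hat g(k,0^+)=-|k|\hat w-\hat\mu\int_0^b\rho(r)e^{-|k|r}dr .
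\label{eq:normal}
\end{equation}
For $y>0$, the function $y-u$ is the Poisson integral of $w$. The first term in Eq.~\eqref{eq:normal} is thus the transform of
\begin{equation}
1-\partial_yu(x,0^+)=1-\pi\delta(x)-(1-x^{-2})_+^{1/2},
\end{equation}
where the subscript denotes the positive part. The second term is the transform of $-\mu*K$, with
\begin{equation}
K(x)=\int_0^b\frac{r\rho(r)\,dr}{\pi(x^2+r^2)}\ge1-j(x)-\frac2\pi\arccos b .
\end{equation}
Indeed, the integral over $[0,1]$ equals $1-j(x)$, and the integrand is at most $2/(\pi\sqrt{1-r^2})$. Using $m\ge1$ and our choice of $b$, we arrive at
\begin{equation}
\Delta g\le\mu\rho(|y|)+2[\mu*j+\epsilon]\delta(y)-2\pi\delta(x)\delta(y)
\label{eq:lapg}
\end{equation}
in the strip $|y|<1$.

Since the chirp covers only a finite range, we must cut off $g$ at large $|x|$. In the sector $|\arg k|\le\pi/4$, the function $h_0$ has no zeros and behaves like $\rho(b)e^{bk}/2k^2$ at infinity. There we have $|\partial_yh_y/h_0|\le C(1+|k|)^2e^{-y\Re k}$, and also $|\hat w|\le Ce^{|\Im k|}$. For $x\ge2$ and $0<y<b$, we may therefore rotate the two halves of the inverse Fourier integral onto the rays $\arg k=\pi/4$ and $3\pi/4$. This gives $|\partial_yg|+|\partial_x\partial_yg|\le C/x$. As $g(x,0)=w(x)=0$ in this region, and $g$ is even in $x$,
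\begin{equation}
|g|+|\partial_xg|\le C\rho(|y|)/|x|\qquad(|x|\ge2).
\end{equation}
Let $\chi(x)\in[0,1]$ be a smooth cutoff of fixed profile that equals $1$ for $|x|\le L$ and $0$ for $|x|\ge L+1$. Then $\Delta(\chi g)$ also obeys Eq.~\eqref{eq:lapg}, apart from an extra term of at most $(C_1/L)\rho(|y|)$ in the region $L\le|x|\le L+1$, with $C_1$ independent of $L$. We choose $L\ge2$ so large that $3C_1/L\le\epsilon$ and $\int_{|x|>L}\mu\le\epsilon$. On $[-L-6,L+6]$ we then pick a smooth $\tilde\mu$ that strictly exceeds $\mu$, strictly exceeds $\mu+C_1/L$ where $L\le|x|\le L+1$, and has integral at most $m+\epsilon$. This fixes the chirp, with $S\le1+6\epsilon$. Since $\tilde\mu*j\ge\mu*j-\epsilon$, Eqs.~\eqref{eq:lapgamma} and \eqref{eq:lapg} show that, for some $c>0$,
\begin{equation}
\Delta(\gamma-\chi g)\ge2\pi\delta(x)\delta(y)+c|y|\quad\text{in }R_3.
\label{eq:spare}
\end{equation}

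The spare term $c|y|$ leaves room for $\Lambda$. Let $\xi=(|x|-L-2)_+$, and let $\alpha\ge0$ be a smooth function with $\alpha(r)=1-3r^2$ for $|r|\le1/2$ and $\alpha(r)=0$ for $|r|\ge1$. We take
\begin{equation}
\Lambda=c_0\big[(|y|-b_1)_+^2+\xi^3\alpha(y/\xi)\big],
\end{equation}
where the second term is zero when $\xi=0$. This function vanishes on $R_1$ and is positive on $\partial R_2$. Its second term is harmonic for $|y|<\xi/2$ and has Laplacian $O(|y|)$ elsewhere, so $\Delta\Lambda\le c|y|$ for small $c_0>0$. Now set $\varphi=\gamma-\chi g-\Lambda$. By Eq.~\eqref{eq:spare}, $\varphi-\ln|\lambda|$ is subharmonic, and hence bounded above near the origin. Since $\chi g$ is nonnegative and supported in $R_0$, all of Eq.~\eqref{eq:weight} follows. From here on, constants may depend on the chirp, and $N$ is large.

We now solve the evolution under the chirp, uniformly for $\lambda\in R_3$, by the superadiabatic iteration \cite{Berry}. Define $\vartheta(s,\lambda)$ by $e^{i\vartheta}=(\lambda-\nu+iA)/E$. It is smooth in $s$ and analytic in $\lambda$, and it equals $0$ near $s=0$ and $\pi$ near $s=S$. In the frame $W=e^{-i\vartheta\sigma_y/2}$, the generator $W^{-1}H_cW-(i/N)W^{-1}\partial_sW$ is $E\sigma_z+O(N^{-1})$. Suppose that it has been brought to the form $[E+O(N^{-1})]\sigma_z+N^{-q}B$ with $B$ off-diagonal. Since $E\ne0$, there is an off-diagonal $D$ with $[D,E\sigma_z]=B$, and replacing $W$ by $We^{D/N^q}$ raises $q$ by one. These replacements preserve smoothness, analyticity, and unitarity for real $\lambda$, and they are trivial near both ends of the pulse. We stop at $q=6$ and drop the remainder. The result is an analytic Hamiltonian $H_a=H_c+O(N^{-6})$ whose evolution operator is exactly
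\begin{equation}
U_a(s)=W(s)e^{-iN\Theta(s)\sigma_z},\quad\Theta=\int_0^sE\,ds'+O(N^{-1}).
\label{eq:Ua}
\end{equation}
The matrices $W^{\pm1}$ are bounded, with $W(0)=1$ and $W(S)=-i\sigma_y$. Thus $ZU_a(S)$ is off-diagonal, and its trace is zero.

Let us add to $H_c$ a correction $v(s)=v_x(s)\sigma_x+v_y(s)\sigma_y$, and call the resulting trace $F_v(\lambda)=\Tr[ZU_v(S,\lambda)]$. We measure analytic functions in the interior of $R_1$ by
\begin{equation}
\|f\|_\gamma=\sup_{R_1}|f|e^{-N\gamma}.
\end{equation}
In the Dyson expansion about $U_a$, the term linear in $v$ is
\begin{equation}
\begin{split}
(\mathcal Lv)(\lambda)&=-iN\int_0^S\Tr[v(s)M(s,\lambda)]\,ds,\\
M(s,\lambda)&=U_a(s)ZU_a(S)U_a(s)^{-1}.
\end{split}
\end{equation}
By Eq.~\eqref{eq:Ua}, evolution from $s'$ to $s$ has norm at most $C\exp(N\int_{s'}^s|\Im E|)$. The $i$th Dyson term therefore has norm at most $C[CN(\|v\|_\infty+N^{-6})]^i/i!$. Summing the series for $\|v\|_\infty,\|v'\|_\infty\le1/N$ gives $\|F_0\|_\gamma\le CN^{-5}$ and
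\begin{multline}
\|F_{v+v'}-F_v-\mathcal Lv'\|_\gamma\\
\le CN^2\big(\|v\|_\infty+\|v'\|_\infty+N^{-6}\big)\|v'\|_\infty .
\label{eq:nonlinear}
\end{multline}
The chirp alone thus makes the trace small. To cancel its Taylor coefficients exactly, we need to invert $\mathcal L$.

The inversion uses an adiabatic analog of the expansion in squared eigenfunctions \cite{Kaup}. Split $M=X_++X_-$, where $X_\pm(0)$ are the upper and lower triangular parts of $ZU_a(S)$ and $X_\pm(s)=U_a(s)X_\pm(0)U_a(s)^{-1}$. Then $X_\pm^2=0$ and $\Tr(X_+X_-)=-1$. From Eq.~\eqref{eq:Ua},
\begin{equation}
\|X_\pm\|\le C\exp\Big[\pm N\Big(\int_0^s-\int_s^S\Big)\Im E\,ds'\Big].
\label{eq:Xbound}
\end{equation}
Both matrices are bounded by $Ce^{N\gamma}$ at all times. At the resonance time $s(\lambda)$, defined by $\nu(s)=\Re\lambda$, the sign of $\Im E$ changes. At this time $\|X_-\|\le Ce^{-N\gamma}$ in the upper half plane, and $\|X_+\|\le Ce^{-N\gamma}$ in the lower half plane.

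Suppose that $f$ is analytic near $R_2$, with $|f|\le e^{N\gamma}$ on $R_2$ and $|f|\le\eta e^{N\gamma}$ on $\partial R_2$. Consider the off-diagonal matrix
\begin{multline}
v(s)=\frac1{2\pi}\int_{-b_2}^{b_2}f(\nu+iy)\,[\sigma_z,X_{-\mathrm{sgn}\,y}(s,\nu+iy)]\,dy\\
+\frac1{2\pi i}\int_{-L_2}^{L_2}f(x)\,[\sigma_z,X_{\mathrm{sgn}(x-\nu)}(s,x)]\,dx,
\label{eq:inverse}
\end{multline}
where $\nu=\nu(s)$, and the first term is omitted when $|\nu|>L_2$. The bounds just obtained, together with $\gamma=0$ on the real axis, give $\|v\|_\infty\le C$. We now show that
\begin{equation}
\|f-\mathcal Lv\|_\gamma\le C(\eta+N^{-5}).
\label{eq:approx}
\end{equation}

For $\zeta\in R_2$ and $\lambda\in R_1$, introduce the kernels
\begin{equation}
\mathcal K^\pm_s(\zeta,\lambda)=-\frac{\Tr[X_\mp(s,\zeta)M(s,\lambda)]}{\zeta-\lambda},
\end{equation}
which have residue $1$ at $\zeta=\lambda$. The matrices $X_\pm$ and $M$ all solve $\partial_sX=-iN[H_a,X]$. Cauchy's estimate gives $H_a(\zeta)-H_a(\lambda)=(\zeta-\lambda)[\sigma_z+O(N^{-6})]$, so that
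\begin{equation}
\partial_s\mathcal K_s^\pm=iN\Tr\big\{[\sigma_z+O(N^{-6}),X_\mp(s,\zeta)]M(s,\lambda)\big\}.
\label{eq:transport}
\end{equation}
Furthermore, conjugation by $ZU_a(S)=X_+(0)+X_-(0)$ interchanges $X_+(0)$ and $X_-(0)$. Hence $ZX_\pm(S)Z^{-1}=X_\mp(0)$, which implies
\begin{equation}
\mathcal K^+_S=\mathcal K^-_0 .
\label{eq:periodic}
\end{equation}
For nonreal $\lambda$, we apply the Cauchy--Pompeiu formula to $f(\zeta)(\zeta-\lambda)\mathcal K^\pm_{s(\zeta)}$, with the upper sign on the upper half of $R_2$ and the lower sign on the lower half. This function fails to be analytic in $\zeta$ only through $s(\zeta)$. Adding the two halves, and using $s$ in place of $\Re\zeta$ as an integration variable, we find
\begin{multline}
f(\lambda)=\frac1{2\pi i}\oint_{\partial R_2}f\,\mathcal K^\pm_{s(\zeta)}\,d\zeta
-\frac1{2\pi}\iint f\,\partial_s\mathcal K_s^\pm\,ds\,d(\Im\zeta)\\
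+\frac1{2\pi i}\int_{-L_2}^{L_2}f\,\big[\mathcal K^+_{s(\zeta)}-\mathcal K^-_{s(\zeta)}\big]\,d\zeta .
\end{multline}
The contour integral is at most $C\eta e^{N\gamma(\lambda)}$, because $R_1$ is separated from $\partial R_2$ and the factor $X_\mp$ is $O(e^{-N\gamma(\zeta)})$. By Eq.~\eqref{eq:transport}, the area integral is $\mathcal L$ applied to the first term of Eq.~\eqref{eq:inverse}. In the last integral, Eq.~\eqref{eq:periodic} lets us write the bracket as
\begin{equation}
-\int_{s(\zeta)}^S\partial_s\mathcal K^+_s\,ds-\int_0^{s(\zeta)}\partial_s\mathcal K^-_s\,ds,
\end{equation}
which produces $\mathcal L$ applied to the second term of Eq.~\eqref{eq:inverse}. In both cases, the $O(N^{-6})$ in Eq.~\eqref{eq:transport} contributes at most $CN^{-5}e^{N\gamma(\lambda)}$. This proves Eq.~\eqref{eq:approx}, with real $\lambda$ included by continuity.

Equation~\eqref{eq:approx} is useful only if $f$ is small on $\partial R_2$. We can arrange this without changing the Taylor coefficients of $f$ through order $n$, and it is here that the design of the chirp enters. Let $f$ be analytic in the interior of $R_1$, with $\|f\|_\gamma\le1$. Let $\chi_1$ be a smooth cutoff that equals $1$ near $R_0$ and is supported in the interior of $R_1$. We use H\"ormander's theorem \cite{Hormander} in the following form: on a bounded plane domain, and for any subharmonic weight $\phi$, the equation $\bar\partial f_1=f_2$ has a solution with $\int|f_1|^2e^{-\phi}\le C\int|f_2|^2e^{-\phi}$, where $C$ depends only on the domain. We take the interior of $R_3$, with $\phi=2N\varphi$ and $f_2=f\bar\partial\chi_1$. Since $\varphi=\gamma$ on the support of $f_2$,
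\begin{equation}
\int_{R_3}|f_1|^2e^{-2N\varphi}\,dx\,dy\le C .
\end{equation}
Near the origin, $f_1$ is analytic and $e^{-2N\varphi}$ is bounded below by a multiple of $|\lambda|^{-2N}$. Convergence of the integral forces $f_1=O(\lambda^N)$. The function $\tilde f=\chi_1f-f_1$ is therefore analytic in the interior of $R_3$ and agrees with $f$ through order $n$. By the last line of Eq.~\eqref{eq:weight}, it satisfies $\int|\tilde f|^2e^{-2N(\gamma-\Lambda)}\le C$. The mean value inequality on disks of radius $1/N$, over which $N(\gamma-\Lambda)$ varies by $O(1)$, then gives
\begin{equation}
|\tilde f|\le CNe^{N(\gamma-\Lambda)}\quad\text{on }R_2 .
\label{eq:ftilde}
\end{equation}
We may thus apply Eq.~\eqref{eq:approx} to $\tilde f/CN$, with $\eta$ exponentially small in $N$.

It remains to combine these estimates. Write $\mathcal Tf$ for the Taylor polynomial of $f$ of degree $n$. For a real polynomial $J$ of degree at most $n$, let $\|J\|$ be the infimum of $\|f\|_\gamma$ over all $f$ with $\mathcal Tf=J$. This is a norm, by Cauchy's estimates. Equations~\eqref{eq:approx} and \eqref{eq:ftilde} show that, for large $N$, every $J$ admits a correction $v[J]$ with
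\begin{equation}
\|v[J]\|_\infty\le CN\|J\|,\qquad\|J-\mathcal T\mathcal Lv[J]\|\le\tfrac12\|J\| .
\label{eq:right}
\end{equation}
In fact they give $O(N^{-4})$ in place of $1/2$, and the margin allows us to make $v[J]$ a smooth physical field. First, $M$ is anti-Hermitian for real $\lambda$, so $\mathcal L(v^\dagger)(\lambda)=\overline{\mathcal Lv(\bar\lambda)}$. Since $J$ is real and $\gamma$ is even in $y$, we may replace $v$ by its Hermitian part. Second, we can approximate $v$ in $L^1$ by a smooth function supported in $(0,S)$ without increasing $\|v\|_\infty$. Third, by covering the unit sphere $\|J\|=1$ with finitely many small balls, we can take every $v[J]$ to be a multiple of one of finitely many such functions.

Starting from $v_0=0$, we now iterate
\begin{equation}
J_i=\mathcal TF_{v_i},\qquad v_{i+1}=v_i-v[J_i].
\end{equation}
Each $J_i$ is real, since traces in SU(2) are real, and $\|J_0\|\le CN^{-5}$. As long as $\|v_i\|_\infty$ and $\|v[J_i]\|_\infty$ are $O(N^{-4})$, Eqs.~\eqref{eq:nonlinear} and \eqref{eq:right} give
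\begin{equation}
\|J_{i+1}\|\le\big[\tfrac12+O(N^{-1})\big]\|J_i\|\le\tfrac34\|J_i\| .
\end{equation}
The increments of $v_i$ then sum to at most $4CN\|J_0\|=O(N^{-4})$, which closes the induction. The sequence $v_i$ converges within a finite-dimensional space of smooth functions, and its limit $v$ satisfies $F_v=O(\lambda^N)$. By Eq.~\eqref{eq:double}, two copies of the corrected chirp implement $G$ to order $n$. Their total duration is $2NS\le2N(1+6\epsilon)$, and their Rabi frequency is at most $2+O(N^{-4})$. Slowing the pulse by a factor $1+O(N^{-4})$ restores the bound $\Omega\le2$ and only rescales $\lambda$. All estimates are uniform in $Z$, and $\epsilon$ was arbitrary. Together with Eq.~\eqref{eq:lower}, this proves Eq.~\eqref{eq:main}.

The resulting curves have a simple form. Each consists of two congruent arcs whose curvature is $\Omega_m[1+O(n^{-4})]$, except on ramps that occupy a fraction $O(\epsilon)$ of the length. Along the uncorrected arcs, the torsion $\Omega_m\nu$ increases monotonically. As $\epsilon\to0$, the distribution of $\nu$ along the curve approaches the one with Fourier transform
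\begin{equation}
\hat\mu(k)=\frac{k\,\hat w(k)}{\pi I_1(k)},
\end{equation}
where $I_1$ is the modified Bessel function. This distribution does not depend on $n$ or $\theta$. The pulses also tolerate noise that is far from weak. For real $\lambda$ we have $|d(\lambda)|=\|U(T,\lambda)-G\|$, so Eq.~\eqref{eq:dupper} becomes
\begin{equation}
\|U(T,\lambda)-G\|\le2\exp\big[-Nw(\lambda T/2N)\big].
\end{equation}
Near the speed limit, the error is therefore exponentially small in $n$ for all detunings $2|\lambda|$ up to any fixed fraction, less than one, of $\Omega_m$.

It is instructive to compare Eq.~\eqref{eq:main} with the numerical optima of Ref.~\cite{Cao}. For $n=1,2,3,4$, that work reports $\Omega_mT/\pi=3.48$, $4.43$, $5.99$, $7.19$ for the $\pi$ phase gate, and $2.97$, $4.12$, $5.53$, $6.71$ for the $\pi/2$ phase gate. The average increase of $\Omega_mT$ per order is $3.89$ and $3.92$, respectively, already close to the asymptotic value $4$.

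Our construction is asymptotic, and we have not estimated the order at which it overtakes known sequences or the bandwidth of the correction $v$. It also relies on the fact that a shift of $\Phi$ produces an exact rotation about $z$, which is what reduces the problem to a single trace. For gates that do not commute with $\sigma_z$, we have proved the lower bound in Eq.~\eqref{eq:lower}, but not that it is attained.

In conclusion, we have shown that each order of protection against quasistatic dephasing costs asymptotically at least $4/\Omega_m$ in gate time, whatever the gate, and exactly this much for phase gates and the identity. Equivalently, the shortest smoothly closed space curves of curvature at most $\Omega_m$ that cancel $n$ orders have length $[4+o(1)]n/\Omega_m$. This takes the geometrical approach from the first two orders to all orders, and it gives a benchmark against which numerically designed pulses can be judged.

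\end{document}
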